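\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\mls}{\mathscr}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\QP}{\mls{QP}}
\newcommand{\Hilb}{\mathrm{Hilb}}

\begin{document}

\title{A short proof of the embedding theorem for tame stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bragg, Olsson, and Webb characterized the tame stacks over a noetherian ring that carry an ample vector bundle as those that immerse into the stable quotient of a polynomial representation of $\GL_r$. We give a short proof of their theorem, in which the immersion is given by a single formula and the representation is free and defined over $\mathbf Z$. As an application we recover the algebraicity of their moduli stack of tame stacks.
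\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A scheme with an ample line bundle is embedded in projective space by clearing denominators. One covers it by affine open sets on which sections $s_i$ do not vanish, and takes as coordinates the $s_i$ and the numerators of generators of the affine coordinate rings \cite[II, 7.6]{Hartshorne}. The purpose of this article is to show that the same procedure proves the embedding theorem for tame stacks of Bragg, Olsson, and Webb \cite[1.9]{BOW}.

That theorem has several predecessors. Abramovich--Hassett \cite{AH} embedded polarized cyclotomic stacks in weighted projective stacks. Kresch \cite{Kresch} characterized quasi-projective Deligne--Mumford stacks over a field of characteristic $0$. Over an algebraically closed field of characteristic $0$, Faulk--Liu \cite{FL} embedded the projective ones in semistable quotients of representations of $\GL_r$. For tame Artin stacks over a noetherian ring the only earlier proof we know is that of \cite{BOW}. We use the definitions of that article but none of its results.

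\subsection{Ample vector bundles}
Throughout, $R$ is a noetherian ring and $\mls X$ is a tame Artin stack of finite type and with finite diagonal over $R$. Its coarse space is denoted $\pi:\mls X\to X$.

\begin{defn}
Let $\mls E$ be a vector bundle on $\mls X$. It is \emph{faithful} if the stabilizer group scheme of each geometric point acts faithfully on the fiber of $\mls E$. A faithful bundle $\mls E$ is called

(i) \emph{$H$-ample} if, for each coherent sheaf $\mls F$, the sheaves $\pi_*(\mls F\otimes S^n\mls E)$ are globally generated for $n\gg0$;

(ii) \emph{det-ample} if a positive power of $\det\mls E$ is the pullback of an ample invertible sheaf on $X$ (so that $X$ is a quasi-projective $R$-scheme).
\end{defn}

\subsection{Immersions from ample vector bundles}
Write $G=\GL_r$, and let $\Mat_r$ be the monoid scheme of $r\times r$ matrices. A \emph{polynomial representation} is a finitely generated $R$-module $V$ with a left $G$-action that extends to $\Mat_r$. Equivalently, $\Mat_r$ acts linearly on the right on $\A_V:=\Spec S^\bullet V$. By a \emph{semi-invariant of weight $N$} we mean a function $f$ satisfying $f(xg)=\det(g)^Nf(x)$, where we always require $N>0$.

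\begin{defn}\label{D:stable}
A geometric point $x\in\A_V(k)$ is \emph{stable} if its stabilizer is finite and there is a semi-invariant $f\in S^\bullet V$ such that $f(x)\ne0$ and the orbit of $x$ is closed in $D(f)_k:=D(f)\times_{\Spec R}\Spec k$.
\end{defn}

The stable points form an open subscheme $\A_V^s$, and $[\A_V^s/G]$ has finite diagonal. For completeness both facts are proved in the appendix. The maximal tame open substack of $[\A_V^s/G]$ is denoted $\QP(V)$.

\begin{thm}[Bragg--Olsson--Webb]\label{T:main}
The following conditions on $\mls X$ are equivalent.
\begin{enumerate}
\item $X$ is quasi-projective over $R$, and $\mls X\simeq[Y/\GL_r]$ for some $r$ and some $R$-scheme $Y$.
\item Some vector bundle on $\mls X$ is both $H$-ample and det-ample.
\item Some vector bundle on $\mls X$ is det-ample.
\item There is an immersion $\mls X\to\QP(V)$ for some polynomial representation $V$ of some $\GL_r$.
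\end{enumerate}
\end{thm}

The proof occupies Sections \ref{S:ample} and \ref{S:embed}. It gives a little more than is stated: in (4) one can take $V$ free and defined over $\mathbf Z$, so that $\QP(V)$ is smooth over $R$.

\begin{rem}
The argument differs from that of \cite{BOW} in each nontrivial implication.

For (1)$\Rightarrow$(2), the proof in \cite[\S3 and Appendix A]{BOW} first translates $H$-ampleness into ampleness on the coarse space of $\mathbf P(\mls E)$. Here the definition is checked directly from one surjection.

For (3)$\Rightarrow$(4), the proof in \cite[\S4]{BOW} combines a projective embedding of $X$, finite generation of the sheaf of algebras $\pi_*S^\bullet(\mls E^{\oplus r})$, and global generation of twists of its graded pieces. It then factors the map through the coarse space of $\mathbf H=\underline{\mathrm{Hom}}(\mls E,\mls O^{\oplus r})$. We need none of these steps. They are replaced by the observation that the coordinate rings of affine charts of the frame bundle are localizations of the single ring $\Gamma(\mathbf H,\mls O)$.

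For (4)$\Rightarrow$(1), Zariski's main theorem replaces the description of the coarse space of $[\A_V^s/G]$ in \cite[Appendix B]{BOW}. Like that description, our argument uses the geometric reductivity of $\GL_r$.
\end{rem}

\begin{rem}
The ideas we combine have the following sources. The stack $\mathbf H$, with the frame bundle inside it, is used in both \cite{FL} and \cite{BOW}. Quasi-affine frame bundles are central to the work of Totaro \cite{Totaro} and Gross \cite{Gross}, and the frame bundle of a faithful bundle is known to be affine over the coarse space (see for example \cite{Mathur}). Equivariant embedding by means of translates of functions is classical. Lemma \ref{L:hilbert} is Hilbert's argument for the finiteness of invariants, and the proof of \ref{P:diagonal} follows Mumford's use of elementary divisors \cite[Chapter 2, \S1]{GIT}.
\end{rem}

\subsection{Moduli of tame stacks}
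The immersion of \cite{BOW} is designed so that the data defining it can be recovered from it, which is how that article constructs moduli of pairs $(\mls X,\mls E)$. In Section \ref{S:moduli}, which plays no role in the proof of \ref{T:main}, we show that the present immersion also yields this application.

\subsection{Conventions and standard results}\label{S:conv}
The \emph{tautological bundle} on a quotient $[Y/G]$ is the rank $r$ bundle $\mls E$ with $Y=\underline{\mathrm{Isom}}(\mls E,\mls O^{\oplus r})$. It is faithful when $Y$ is a scheme. Sections of $(\det\mls E)^{\otimes N}$ correspond to semi-invariants of weight $N$ on $Y$. We use the following results.

\begin{enumerate}
\item[(a)] \emph{Coarse spaces} \cite{KM,Conrad}. The algebraic space $X$ is separated and of finite type over $R$, and its formation commutes with restriction to open subspaces. The functor $\pi_*$ preserves coherence, and $\pi_*\mls O_{\mls X}=\mls O_X$.

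\item[(b)] \emph{Tameness} \cite[3.1, 3.2, 3.6]{AOV}. Tameness means that $\pi_*$ is exact on quasi-coherent sheaves. In a finite type $R$-stack with finite diagonal, the points with linearly reductive stabilizer form the maximal tame open substack. Exactness gives the projection formula $\pi_*(\pi^*F\otimes\mls G)=F\otimes\pi_*\mls G$ for coherent $F$, by taking local presentations of $F$.

\item[(c)] \emph{Serre's criterion} \cite[3.3]{AlperGood}. A noetherian algebraic space on which $\Gamma$ is exact on quasi-coherent sheaves is an affine scheme.

\item[(d)] \emph{Zariski's main theorem} \cite[Tags 0418, 02LR]{Stacks}. An algebraic space that is separated and quasi-finite over an affine scheme is a quasi-affine scheme.

\item[(e)] \emph{Geometric reductivity} (\cite{Seshadri}; see \cite[5.3.1, 9.1.4]{AlperAdequate}). Let $G$ act on an affine $R$-scheme $Y=\Spec A$ of finite type, and let $q:Y\to\Spec A^G$ be the natural map. Then $q$ takes invariant closed sets to closed sets. For $k$ an algebraically closed field over $R$, two $k$-points have the same image under $q$ if and only if their orbit closures in $Y_k$ meet.

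\item[(f)] \emph{Orbits}. If $G_k$ acts with finite stabilizers on a scheme of finite type over an algebraically closed field $k$, then every orbit is closed. Indeed, the boundary of an orbit is a union of orbits of smaller dimension.
\end{enumerate}

\section{Ample vector bundles}\label{S:ample}

Given a vector bundle $\mls E$ and a coherent sheaf $\mls F$ on $\mls X$, consider the coherent sheaves
\[
\mls A_n:=\pi_*S^n\mls E,\qquad \mls M_n:=\pi_*(\mls F\otimes S^n\mls E)
\]
on $X$. They are zero for $n<0$.

\begin{lem}\label{L:hilbert}
There is an integer $d=d(\mls F)$ such that the multiplication map
\[
\textstyle\bigoplus_{j=1}^d\mls M_j\otimes\mls A_{n-j}\longrightarrow\mls M_n
\]
is surjective for every $n\ge1$.
\end{lem}

\begin{proof}
Let $\mls N\subset\mls F\otimes S^\bullet\mls E$ be the graded $S^\bullet\mls E$-submodule generated by the images of the adjunction maps $\pi^*\mls M_j\to\mls F\otimes S^j\mls E$ for $j\ge1$. Since $\mls F\otimes S^\bullet\mls E$ is a coherent sheaf on the noetherian stack $\underline{\Spec}_{\mls X}S^\bullet\mls E$, the images with $j\le d$ already generate $\mls N$ for some $d$. So we have surjections
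\[
\textstyle\bigoplus_{j=1}^d\pi^*\mls M_j\otimes S^{n-j}\mls E\longrightarrow\mls N_n.
\]
For $n\ge1$ the $n$-th adjunction map factors through $\mls N_n$, whence $\pi_*\mls N_n=\mls M_n$. Now apply $\pi_*$ and use \ref{S:conv}(b).
\end{proof}

\begin{prop}\label{P:twist}
If $\mls E$ is faithful and $\mls O_X(1)$ is ample on $X$, then $\mls E(m):=\mls E\otimes\pi^*\mls O_X(m)$ is $H$-ample for $m\gg0$.
\end{prop}

\begin{proof}
Choose $c$ such that $\mls A_j(jc)$ is globally generated for $1\le j\le d(\mls O_{\mls X})$. By \ref{L:hilbert} for $\mls F=\mls O_{\mls X}$ and induction on $n$, the sheaf $\mls A_n(nc)$ is globally generated for all $n$.

Fix $m>c$, and let $\mls F$ be any coherent sheaf. By \ref{L:hilbert}, for $n\geq 1$ the sheaf $\pi_*(\mls F\otimes S^n(\mls E(m)))=\mls M_n(nm)$ is a quotient of
\[
\textstyle\bigoplus_{j=1}^{d(\mls F)}\mls M_j\big(jc+n(m-c)\big)\otimes\mls A_{n-j}\big((n-j)c\big).
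\]
The second factors are globally generated. So are the first factors for $n\gg0$, since only finitely many $\mls M_j$ occur. Finally, twisting by a line bundle from $X$ preserves faithfulness.
\end{proof}

\section{Embeddings from ample vector bundles}\label{S:embed}

\subsection{The immersion}
Let $W_d$ be the dual of the free module of polynomials of degree $\le d$ on $\Mat_r$. A point of $\A_{W_d}$ is then such a polynomial $p$, and the rule
\[
(p\cdot g)(m)=p(gm)\qquad(g,m\in\Mat_r)
\]
makes $W_d$ a polynomial representation. We write $\det^N$ for the free rank one representation with character $\det^N$. Both are defined over $\mathbf Z$.

\begin{thm}\label{T:embed}
Let $\mls E$ be a det-ample vector bundle of rank $r$ on $\mls X$. For suitable $N,a,d,n$ and $V=(\det^N)^{\oplus a}\oplus W_d^{\oplus n}$, there is an immersion $\mls X\to\QP(V)$ under which the tautological bundle pulls back to $\mls E$.
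\end{thm}

\begin{proof}
Let $\mathbf H=\underline{\Spec}_{\mls X}S^\bullet(\mls E^{\oplus r})$. A point of $\mathbf H$ over a point $x$ of $\mls X$ is a map $h:x^*\mls E\to\mls O^{\oplus r}$, that is, a row of $r$ linear forms. The monoid $\Mat_r$ acts by right multiplication. Put
\[
B:=\Gamma(\mathbf H,\mls O)=\textstyle\bigoplus_{e\ge0}\Gamma(\mls X,S^e(\mls E^{\oplus r})).
\]
The isomorphisms $h$ form an open substack $\mathbf I\subset\mathbf H$, which is a $G$-torsor over $\mls X$. Because $\mls E$ is faithful, $\mathbf I$ has trivial stabilizers and so is an algebraic space (cf.\ \cite[2.12]{EHKV}).

\emph{Charts.} By det-ampleness there are $N>0$, an ample sheaf $\mls O_X(1)$ pulling back to $(\det\mls E)^{\otimes N}$, and sections $s_1,\dots,s_a$ of $\mls O_X(1)$ whose nonvanishing loci $X_i$ are affine and cover $X$. Define semi-invariants $\sigma_i\in B$ of weight $N$ by
\[
\sigma_i(h)=(\det h)^{\otimes N}(s_i).
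\]
The function $\sigma_i$ is invertible exactly where both $h$ and $s_i$ are, that is, on $\mathbf I_i:=\mathbf I\times_XX_i$. The functor $\Gamma(\mathbf I_i,-)$ is exact on quasi-coherent sheaves, because $\mathbf I\to\mls X$ is affine, $\mls X$ is tame, and $X_i$ is affine. Hence $\mathbf I_i$ is affine by \ref{S:conv}(c). As $\mathbf H$ is quasi-compact and quasi-separated, we conclude that
\[
\mathbf I_i=\Spec B[1/\sigma_i].
\]

\emph{Coordinates.} Each $\mathbf I_i$ is of finite type over $R$. Collecting numerators of generators, we find $b_1,\dots,b_n\in B$ such that for every $i$ the $R$-algebra $B[1/\sigma_i]$ is generated by $1/\sigma_i$ and the $b_j$. Let $d$ bound the degrees of the $b_j$. Then $m\mapsto b_j(hm)$ is a polynomial of degree $\le d$ on $\Mat_r$, so we can define
\begin{equation}\label{E:Phi}
\Phi:\mathbf I\to\A_V,\qquad
h\mapsto\Big(\big(\sigma_i(h)\big)_{1\le i\le a},\ \big(m\mapsto b_j(hm)\big)_{1\le j\le n}\Big).
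\end{equation}
This map is equivariant, since $(hg)m=h(gm)$.

Let $y_1,\dots,y_a$ be the first $a$ coordinates on $\A_V$. They are semi-invariants, and $\Phi^{-1}(D(y_i))=\mathbf I_i$. The function $1/y_i$ pulls back to $1/\sigma_i$, and the value of the $j$-th polynomial at the identity matrix pulls back to $b_j$. Therefore $\mathbf I_i\to D(y_i)$ is a closed immersion. It follows that $\Phi$ is a closed immersion into $\bigcup_iD(y_i)$, and that $\mls X=[\mathbf I/G]\to[\A_V/G]$ is an immersion. By construction it pulls the tautological bundle back to $\mls E$.

\emph{Stability.} The stabilizers of $G$ on $\mathbf I$ are those of $\mls X$, so they are finite and linearly reductive. By \ref{S:conv}(f), the orbit of a geometric point of $\mathbf I_i$ is closed in $(\mathbf I_i)_k$, and hence in $D(y_i)_k$. Thus $\Phi$ lands in $\A_V^s$, and $\mls X$ lands in $\QP(V)$ by \ref{S:conv}(b).
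\end{proof}

\subsection{Ampleness of the tautological bundle}
Now let $V$ be an arbitrary polynomial representation.

\begin{prop}\label{P:converse}
If $\mls X\to[\A_V^s/G]$ is an immersion, then the pullback $\mls E$ of the tautological bundle is det-ample.
\end{prop}

\begin{proof}
We first note that a stable point $x$ has closed orbit in $D(f)_k$ for \emph{every} semi-invariant $f$ with $f(x)\ne0$. Indeed, let $f'$ be a semi-invariant as in \ref{D:stable}. After taking powers we may assume that $f$ and $f'$ have the same weight. The invariant function $f'/f$ is then a nonzero constant on the closure of the orbit in $D(f)_k$. So this closure lies in $D(f')_k$, where the orbit is closed.

Write $\mls X=[Y/G]$ with $Y\subset\A_V^s$ an invariant subscheme. In particular $\mls E$ is faithful. Cover $Y$ by $D(f_0),\dots,D(f_n)$, where the $f_i$ are semi-invariants of a common weight $N$. As sections they generate $(\det\mls E)^{\otimes N}$, so they define a map $\mls X\to\mathbf P^n_R$. It factors through a map $\varphi:X\to\mathbf P^n_R$, and $\pi^*\varphi^*\mls O(1)\simeq(\det\mls E)^{\otimes N}$.

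The preimage $X_i\subset X$ of the $i$-th standard affine open set is the coarse space of $[(Y\cap D(f_i))/G]$, and therefore has a map
\[
X_i\longrightarrow\Spec\Gamma(D(f_i),\mls O)^G.
\]
This map is separated and of finite type, because $X_i$ is so over $R$. Geometric points of $X_i$ correspond to orbits in $(Y\cap D(f_i))_k$, and these are closed in $D(f_i)_k$ by the first paragraph. By \ref{S:conv}(e) the map is injective on geometric points, so $X_i$ is a quasi-affine scheme by \ref{S:conv}(d). Thus $\varphi$ is a quasi-affine morphism of schemes, and $\varphi^*\mls O(1)$ is ample \cite[Tag 0892]{Stacks}.
\end{proof}

\begin{proof}[Proof of \ref{T:main}]
Suppose (1) holds. Let $\mls E_0$ be the tautological bundle and let $\mls O_X(1)$ be ample. The bundle $\mls E=\mls E_0\oplus(\det\mls E_0)^{-1}$ is faithful, and $\det(\mls E(m))\simeq\pi^*\mls O_X((r+1)m)$. So $\mls E(m)$ is det-ample for all $m>0$, and it is $H$-ample for $m\gg0$ by \ref{P:twist}. This gives (2), which trivially gives (3).

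Suppose (3) holds. Adding trivial summands on the connected components of $\mls X$ preserves both faithfulness and the determinant, so we may assume the bundle has constant positive rank. Then \ref{T:embed} gives (4).

Suppose (4) holds. Then $\mls X$ is the quotient by $G$ of a subscheme of $\A_V$, and $X$ is quasi-projective by \ref{P:converse}. This is (1).
\end{proof}

\section{Stacks of tame stacks}\label{S:moduli}

Let $r\ge1$. For a scheme $T$ consider pairs $(\mls X,\mls E)$, where $\mls X$ is a tame stack that is proper, flat, and finitely presented over $T$, and $\mls E$ is a rank $r$ bundle whose restriction to each geometric fiber is det-ample. Since $\mls E$ is faithful, an isomorphism of pairs has no nontrivial $2$-automorphisms. The pairs therefore form an ordinary groupoid $\mls S_r(T)$. Stacks and vector bundles glue along \'etale coverings \cite[1.11]{Breen}, and our conditions are \'etale local on $T$, so $\mls S_r$ is a stack.

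\begin{thm}[{\cite[6.1]{BOW}}]\label{T:moduli}
The stack $\mls S_r$ is algebraic.
\end{thm}

As one does for polarized schemes, we build an atlas from unobstructed embeddings. In this section $V$ denotes a polynomial representation that is free over $\mathbf Z$, and $\QP(V)$ is formed over $\mathbf Z$. For a pair $(\mls X,\mls E)$ with frame bundle $\mathbf I$, let $\mls E[V]$ be the vector bundle on $\mls X$ whose sections are the equivariant maps $\mathbf I\to\A_V$. Equivalently, they are the lifts to $[\A_V/G]$ of the map $\mls X\to BG$ defined by $\mls E$.

\begin{lem}\label{L:vanish}
Let $k$ be algebraically closed and $(\mls X,\mls E)\in\mls S_r(k)$. For some $V$ with $H^1(\mls X,\mls E[V])=0$ there is a closed immersion $\mls X\to\QP(V)_k$ inducing $\mls E$.
\end{lem}

\begin{proof}
Take $R=k$ in the proof of \ref{T:embed} and keep its notation. For $\ell\ge1$ put $V_\ell=((\mathbf Z\oplus V)\otimes\det^{N\ell})^{\oplus a}$, and replace \eqref{E:Phi} by the equivariant map
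\[
(\sigma_i^\ell,\ \sigma_i^\ell\Phi)_{1\le i\le a}:\mathbf I\to(\A_{V_\ell})_k.
\]
The coordinate $u_i$ corresponding to $\sigma_i^\ell$ is a semi-invariant defined over $\mathbf Z$, and the preimage of $D(u_i)_k$ is $\mathbf I_i$. The functions pulled back from $D(u_i)_k$ include $\sigma_i^{-\ell}$, hence all components of $\Phi$, and hence $1/\sigma_i$ and the $b_j$. As before we obtain an immersion $\mls X\to\QP(V_\ell)_k$, which is closed because $\mls X$ is proper. Finally,
\[
\mls E[V_\ell]=(\mls O_{\mls X}\oplus\mls E[V])^{\oplus a}\otimes\pi^*\mls O_X(\ell).
\]
By tameness its cohomology can be computed after pushing forward to the projective scheme $X$. So $H^1$ is zero for $\ell\gg0$ by Serre vanishing.
\end{proof}

\begin{proof}[Proof of \ref{T:moduli}]
The stack $\QP(V)$ is of finite type with finite diagonal. Hence the closed substacks of $\QP(V)_T$ that are proper, flat, and finitely presented over $T$ are classified by an algebraic space $\Hilb_V$ \cite[1.5]{Olsson}. Such a substack is tame, and its tautological bundle is det-ample on geometric fibers by \ref{P:converse}. So we have a morphism $\Hilb_V\to\mls S_r$.

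Let $(\mls X,\mls E)\in\mls S_r(T)$. We apply cohomology and base change \cite[Theorem A]{Hall}, after descending the pair locally on $T$ to a noetherian base. It shows that the locus $T'\subset T$ where $H^1(\mls X_t,\mls E[V]_t)=0$ is open, and that over $T'$ the pushforward of $\mls E[V]$ is locally free and commutes with base change. Sections of $\mls E[V]$ are therefore classified over $T'$ by a geometric vector bundle $\Sigma\to T'$.

Let $U_V\subset\Hilb_V$ be the open subspace defined by the same vanishing condition. Then $T\times_{\mls S_r}U_V$ is the subfunctor of $\Sigma$ on which the universal lift $\psi:\mls X_\Sigma\to[\A_V/G]_\Sigma$ is a closed immersion into $\QP(V)_\Sigma$.

This subfunctor is open. Landing in $\QP(V)$ is an open condition, because $\mls X$ is proper over $T$. Once it is imposed, $\psi$ is a proper map to $\QP(V)_\Sigma$, and it is representable because $\mls E$ is faithful. A proper representable map is finite near any point of the target with finite fiber. By Nakayama's lemma, the points whose geometric fiber is empty or one reduced point thus form an open substack, over which $\psi$ is a closed immersion. It remains to remove from $\Sigma$ the image of the closed subset of $\mls X_\Sigma$ lying over the complement.

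Consequently $U:=\coprod_VU_V\to\mls S_r$ is representable and smooth, and it is surjective by \ref{L:vanish}. So $\mls S_r$ is the quotient of the smooth groupoid in algebraic spaces $U\times_{\mls S_r}U\rightrightarrows U$, and is algebraic \cite[Tag 04TK]{Stacks}.
\end{proof}

\appendix
\section{The stable locus}

We prove the two facts that enter the definition of $\QP(V)$. Here $V$ is any polynomial representation over $R$.

\begin{prop}
The stable points are the geometric points of an invariant open subscheme $\A_V^s\subset\A_V$.
\end{prop}

\begin{proof}
Fix a semi-invariant $f$, and let $q$ be the map of \ref{S:conv}(e) for $D(f)$. The locus $Z\subset D(f)$ of points with infinite stabilizer is invariant, and it is closed by semicontinuity of the dimension of stabilizers. So $U_f:=D(f)\setminus q^{-1}(q(Z))$ is invariant and open.

If a geometric point $x$ lies in $U_f$, then its orbit closure in $D(f)_k$ misses $Z_k$. So $x$ has finite stabilizer, and its orbit is closed by \ref{S:conv}(f). If instead $x\in D(f)(k)$ does not lie in $U_f$, then $q(x)=q(z)$ for some $z\in Z(k)$. By \ref{S:conv}(e) the orbit closure of $x$ meets $Z_k$, so $x$ cannot have both a closed orbit in $D(f)_k$ and a finite stabilizer. Hence we may take $\A_V^s=\bigcup_fU_f$.
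\end{proof}

\begin{prop}\label{P:diagonal}
The stack $[\A_V^s/G]$ has finite diagonal.
\end{prop}

\begin{proof}
The map $\A_V^s\times G\to\A_V^s\times\A_V^s$, $(x,g)\mapsto(x,xg)$, is affine and of finite type, so it suffices to verify the valuative criterion for properness. Let $O$ be a discrete valuation ring over $R$ with uniformizer $t$ and fraction field $K$. Let $x,y\in\A_V^s(O)$ and $g\in G(K)$ satisfy $y=xg$. We must show that $g\in G(O)$.

By the theory of elementary divisors, after translating $x$ and $y$ by elements of $G(O)$ we may assume that $g=\lambda(t)$ for a diagonal cocharacter $\lambda$. Let $S^\bullet V=\bigoplus_wA_w$ be the grading defined by $\lambda$, so that $b(y)=t^wb(x)$ for $b\in A_w$. Let $\bar x$ and $\bar y$ be the geometric special points of $x$ and $y$. Then $A_w$ vanishes at $\bar x$ for $w<0$, and at $\bar y$ for $w>0$.

Write $\det\lambda(\tau)=\tau^e$. Semi-invariants of weight $N$ lie in $A_{Ne}$. At each of $\bar x$ and $\bar y$ some semi-invariant is nonzero, so $e=0$.

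Since $A_w$ vanishes at $\bar x$ for $w<0$, the limit $z=\lim_{\tau\to0}\bar x\lambda(\tau)$ exists, and it is fixed by $\lambda$. Since $e=0$, we have $f(z)=f(\bar x)$ for every semi-invariant $f$. Stability of $\bar x$ now forces $z$ to lie in the orbit of $\bar x$, so $z$ has finite stabilizer. Therefore $\lambda$ is trivial and $g\in G(O)$.
\end{proof}

\end{document}
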